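\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\an}{\mathrm{an}}
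\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the Ax--Schanuel theorem for periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ax--Schanuel theorem of Bakker and Tsimerman for
the periods of an admissible graded-polarizable variation of integral mixed
Hodge structures. It follows from an inequality valid for every algebraic flat
vector bundle, which we prove using the constant rank theorem and one linear
differential equation.

The argument begins with an idea of Bl\'azquez-Sanz, Casale, Freitag and Nagloo.
It dispenses with the period torsor, differential Galois theory, sparse groups,
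regular singularities and o-minimality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Transcendence of period functions}

\subsubsection{Period functions}
In a family of algebraic varieties, integrating de Rham classes over a locally
constant basis of cycles produces a matrix of multivalued holomorphic functions
on the base. This matrix has two elementary properties. It solves a linear
differential equation with algebraic coefficients, and continuation along a loop
multiplies it by a monodromy matrix.

\subsubsection{The geometric period conjecture}
The periods can be forced to satisfy extra relations by restricting them to an
analytic subset of the base, such as a level set of one of them. The geometric
Andr\'e--Grothendieck period conjecture bounds the transcendence that survives,
once the coordinates of the base are counted together with the periods. Bakker
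and Tsimerman \cite{BT} deduced it from their main result, an Ax--Schanuel
theorem which also implies the earlier ones for period maps
\cite{MPT,BT19,Chiu,GK}. Our aim is to prove that theorem directly from the two
properties above and one classical fact: the algebraic monodromy group has no
nontrivial characters.

\subsection{The Ax--Schanuel theorem}

\subsubsection{Setup}
Let $S$ be a smooth irreducible complex algebraic variety, let $(V_\cO,\nabla)$
be an algebraic flat vector bundle on $S$, and let $V_0$ be its fiber at a
basepoint $s_0$. We use the following notation.
\begin{itemize}
\item $\pi:\bI\to S$ is the algebraic bundle whose points over $s$ are the linear
isomorphisms $V_s\to V_0$.
\item $\Sigma\subset\bI^\an$ is the set of parallel transports along paths ending
at $s_0$, with its complex structure as a covering space of $S^\an$. Its local
sections are the period matrices. Its Zariski closure is $\Omega$.
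\item For an irreducible subvariety $Z\subset S$, the \emph{algebraic monodromy
group} $\bfG_Z\subset\GL(V_0)$ is the identity component of the Zariski closure of
the monodromy of the smooth locus $Z^\sm$. It is defined up to conjugacy. We put
$\bfG=\bfG_S$.
\end{itemize}
For a variation of mixed Hodge structures, $(V_\cO,\nabla)$ is the underlying flat
bundle with its canonical algebraic structure \cite{Del}.

\subsubsection{Main result}

\begin{thm}[Bakker--Tsimerman {\cite[Theorem 1.3]{BT}}]\label{main}
Let $\cV$ be an admissible graded-polarizable variation of integral mixed Hodge
structures on $S$. Let $U$ be an irreducible component of $W\cap\Sigma$, where
$W$ is an algebraic subvariety of $\Omega$. If
\[\codim_WU<\dim\bfG,\]
then $\pi(U)$ lies in a proper weak Mumford--Tate subvariety of $S$.
\end{thm}

It is easier to prove something more general. For a connected complex linear
algebraic group $\bfH$, set
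\[\delta(\bfH):=\dim\bfH-\rk\Hom(\bfH,\bfG_m).\]

\begin{thm}\label{flat}
Let $(V_\cO,\nabla)$ be any algebraic flat vector bundle on $S$. Let $U$ be an
irreducible analytic subset of an open subset of $\Sigma$, and let
$Z=\pi(U)^\Zar$. Then
\[\dim U^\Zar-\dim U\geq\delta(\bfG_Z).\]
\end{thm}

\subsubsection{Earlier proofs}
There are two proofs of Theorem \ref{main} in \cite{BT}. One is by o-minimal point
counting. The other, which is the shortest we know of, has three parts.
\begin{enumerate}
\item[(a)] $\Omega$ is an algebraic torsor under the Zariski closure of the
monodromy. This is obtained from the definable Chow theorem and a definability
theorem of Bakker--Mullane \cite[\S2]{BT}.
\item[(b)] $\bfG$ is \emph{sparse}: no proper connected analytic subgroup is Zariski
dense. Chiu proves this with a Levi decomposition \cite[Lemma 3.3]{Chiu2}.
\item[(c)] Flat principal bundles with sparse Galois group satisfy Ax--Schanuel, by
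Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Theorem A]{BCFN}. They attach a
Lie subalgebra to $U$, enclose it in the Lie algebra of a proper algebraic
subgroup, pass to the quotient bundle, and show that the differential Galois group
drops.
\end{enumerate}

We keep only the Lie subalgebra from (c). What allows us to discard the rest is
that $\delta$ is monotone under inclusion, whereas sparseness passes neither to
subgroups nor to overgroups. We bound $\delta(\bfL)$, where $\bfL$ is the algebraic
group generated by the values of an explicit matrix function on $U^\Zar$.
Monodromy matrices are among these values, so $\bfG_Z\subset\bfL$, and that is all
we need to know about $\bfL$. In particular we never reduce the structure group of
$\bI$, and the connection may be irregular.

The sources of the remaining ideas are as follows. Steps 1 and 2 of
Proposition \ref{key} reprove \cite[Lemma 3.10]{BCFN}, whose commutative ancestor
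is Ax's argument \cite{Ax}. The local image of $U^\Zar$ in horizontal coordinates,
which we use in Step 1, also appears in the positive characteristic work of
Binyamini--Novikov--Saettone \cite{BNS}. Kowalski \cite[Theorem 4.1]{Kow} announces
joint work with Gogolok identifying this image with the germ of an analytic
subgroup, with no sparseness hypothesis. Step 3 is a version of Chevalley's
argument on algebraic hulls of Lie algebras \cite[\S7]{Borel}. All of these steps
are proved here.

\subsection{Outline}
In \S\ref{secbackground} we state the standard facts we need about algebraic groups
and monodromy. In \S\ref{secproof} we prove both theorems; the heart of the matter is
Proposition \ref{key}. In \S\ref{secapp} we deduce the inequality behind the
geometric Andr\'e--Grothendieck period conjecture.

\section{Background results}\label{secbackground}

\subsection{Algebraic groups}
Let $\bfL$ be a connected complex linear algebraic group with Lie algebra $\fl$. We
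use two textbook facts \cite[\S\S4, 7, 8]{Borel}: the derived group $[\bfL,\bfL]$ has
Lie algebra $[\fl,\fl]$, and $\bfL/[\bfL,\bfL]\cong\bfG_m^r\times\bfG_a^e$ for some
$r,e\geq0$. Thus
\begin{equation}\label{delta}
\delta(\bfL)=\dim\bfL-r=\dim[\fl,\fl]+e.
\end{equation}

\begin{lemma}\label{monotone}
If $\bfH\subset\bfL$ is a connected algebraic subgroup, then
$\delta(\bfH)\leq\delta(\bfL)$.
\end{lemma}
\begin{proof}
Restrict the projection $\bfL\to\bfG_m^r$ to $\bfH$. The kernel has dimension at most
$\delta(\bfL)$. The image is a torus, so it has dimension at most
$\rk\Hom(\bfH,\bfG_m)$.
\end{proof}

\subsection{Monodromy}

\begin{lemma}\label{index}
If $X\to Y$ is a dominant morphism of smooth irreducible varieties, then the image
of $\pi_1(X^\an)$ has finite index in $\pi_1(Y^\an)$.
\end{lemma}
\begin{proof}
A closed point of the generic fiber spreads out to a locally closed subvariety
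$X'\subset X$ which is a connected finite \'etale cover of a dense open
$Y'\subset Y$. Then $\pi_1(X'^{\,\an})$ has finite index in $\pi_1(Y'^{\,\an})$, which
surjects onto $\pi_1(Y^\an)$.
\end{proof}

For the rest of this section, $\cV$ is as in Theorem \ref{main} and $Z\subset S$ is
an irreducible subvariety. The restriction of $\cV$ to $Z^\sm$ is again admissible.

\begin{thm}[Deligne, Andr\'e {\cite[\S5, Corollary 2]{Andre}}]\label{radical}
The radical of $\bfG_Z$ is unipotent.
\end{thm}

Neither unipotent groups nor connected semisimple groups have nontrivial
characters, so Theorem \ref{radical} gives $\delta(\bfG_Z)=\dim\bfG_Z$.

\subsection{Weak Mumford--Tate subvarieties}
This subsection only translates a drop in monodromy into the language of period
domains. The translation is standard and is common to all proofs of Theorem
\ref{main}. A reader who takes Lemma \ref{dictionary} as the meaning of the
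conclusion of that theorem may skip to \S\ref{secproof}.

Fix a graded polarization, and let $\varphi:\widetilde{S^\an}\to\cD_0$ be the period
map on the universal cover. A \emph{weak Mumford--Tate domain} is an orbit
\[\cD=\bfN(\R)^+\bfN_u(\C)\cdot p\subset\cD_0,\]
where $\bfN$ is a normal $\Q$-subgroup of the Mumford--Tate group $\MT_p$ and $\bfN_u$
is its unipotent radical. (Using all of $\bfN(\R)$, as in \cite{BT}, changes nothing
below.) It is a closed analytic subset of $\cD_0$, and the Mumford--Tate group of
each of its points is contained in $\MT_p$. Let $S_\cD\subset S$ be the locus where
$\varphi$ takes values in a translate $\gamma\cD$, with $\gamma$ in the arithmetic group
acting on $\cD_0$. This locus is closed and algebraic \cite[Corollary 6.7]{BBKT}, and
its irreducible components are called \emph{weak Mumford--Tate subvarieties}. We
need the following consequence of the theorem of the fixed part.

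\begin{thm}[{\cite[\S5, Theorem 1 and its proof]{Andre}, \cite[\S7]{GK}}]\label{normal}
Lift the period map of $Z^\sm$ to its universal cover, and let $p$ be the value at a
very general point. Then $\bfG_Z$ is a normal $\Q$-subgroup of $\MT_p$, and the lift
takes values in the weak Mumford--Tate domain defined by $\bfG_Z$ and $p$.
\end{thm}

\begin{lemma}\label{dictionary}
If $\dim\bfG_Z<\dim\bfG$, then $Z$ lies in a proper weak Mumford--Tate subvariety.
\end{lemma}
\begin{proof}
Let $\bfN=\bfG_Z$, $\bfM=\MT_p$ and $\cD$ be as in Theorem \ref{normal}. Then
$Z\subset S_\cD$, so it suffices to rule out $S_\cD=S$. In that case the countably
many analytic sets $\varphi^{-1}(\gamma\cD)$ cover $\widetilde{S^\an}$, so one of them is
everything. After translating $(\bfN,\bfM,p)$ by $\gamma$, we may assume that $\varphi$
takes values in $\cD$. Theorem \ref{normal}, applied to $S$, then gives
$\bfG\subset\bfM$.

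Choose a $\Q$-representation $E$ of $\bfM$ with kernel $\bfN$. All points of $\cD$
induce the same graded-polarizable mixed Hodge structure on $E$, and its
Mumford--Tate group is $\bfM/\bfN$. Let $\Gamma$ be the group of monodromy elements
lying in $\bfG$; it is Zariski dense in $\bfG$. Since $\Gamma$ preserves the image of
$\varphi$, it acts on $E$ by automorphisms of this Hodge structure, and so commutes
with $\bfM/\bfN$. The image of $\bfG$ in $\bfM/\bfN$ is therefore central, and hence
unipotent by Theorem \ref{radical}. It thus lies in the unipotent radical of
$\bfM/\bfN$, which acts trivially on the semisimple representation $\gr^WE$. By
strictness, an automorphism of a mixed Hodge structure which is the identity on
$\gr^W$ is the identity. So $\Gamma$ acts trivially on $E$ and $\bfG\subset\bfN$,
contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

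\subsection{Matrix functions with a dense fiber}
By a multivalued function we mean a holomorphic function on the universal cover.
We use the identity principle in the following form: an irreducible analytic set
has irreducible Zariski closure, and each of its nonempty open subsets has the
same Zariski closure.

\begin{prop}\label{key}
Let $X$ be a smooth irreducible variety and $f$ a multivalued $\GL_n(\C)$-valued
function on $X^\an$ such that
\[\theta:=df\cdot f^{-1}\]
is a matrix of algebraic $1$-forms on $X$. Suppose that a branch of $f$ is
identically $1$ on a connected locally closed complex submanifold $U\subset X^\an$
which is Zariski dense in $X$. Let $\bfL\subset\GL_n$ be the smallest algebraic
subgroup containing all values of $f$. Then $\bfL$ is connected and
\[\dim X-\dim U\geq\delta(\bfL).\]
\end{prop}

\begin{proof}
The values of $f$ form a connected set containing $1$, so $\bfL$ is connected. Let
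$\fl$ be its Lie algebra. Replace $X$ by the Zariski open set where
$\theta_x:T_xX\to\gl_n$ has maximal rank, and replace $U$ by a small ball of $U$
inside this set. By the identity principle this preserves the hypotheses and the
group $\bfL$. Fix $x_0\in U$, and start all continuations of $f$ from the given branch
at $x_0$.

\smallskip
\emph{Step 1: the image of $\theta_x$ is a fixed subspace $\fh\subset\fl$.}
By the constant rank theorem, $f$ restricts to a submersion from a neighborhood of
$x_0$ onto a submanifold $M\subset\bfL(\C)$. At the points $x\in U$ of this
neighborhood we have $f(x)=1$, and so
\[\theta(T_xX)=df(T_xX)=T_1M=:\fh.\]
The condition $\theta(T_xX)\subset\fh$ is Zariski closed in $x$, so it holds on all of
$X$. Since the rank is constant, $\theta(T_xX)=\fh$ for all $x$. Moreover $\theta$
vanishes on $T_{x_0}U$, so
\begin{equation}\label{upper}
\dim X-\dim U\geq\dim\fh.
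\end{equation}

\smallskip
\emph{Step 2: $[\fh,\fh]\subset\fh$.}
Differentiating $\theta=df\cdot f^{-1}$ gives $d\theta(v,w)=[\theta(v),\theta(w)]$, and
the derivative of an $\fh$-valued form is $\fh$-valued.

\smallskip
\emph{Step 3: $[\fl,\fl]\subset\fh$.}
For $\xi\in\fl$, the $\fl$-valued function $y=f\xi f^{-1}$ solves
\begin{equation}\label{ode}
dy=[\theta,y],\qquad y(x_0)=\xi.
\end{equation}
Suppose first that $\xi\in\fh$. Along any path, \eqref{ode} is a linear differential
equation whose coefficients preserve $\fh$ by Step 2, so $y$ stays in $\fh$. Thus the
values of $f$ normalize $\fh$. By minimality so does $\bfL$, and hence
$[\fh,\fl]\subset\fh$. For arbitrary $\xi\in\fl$, equation \eqref{ode} now shows that
$y$ is constant modulo $\fh$. Thus the values of $f$ act trivially on $\fl/\fh$. By
minimality so does $\bfL$, and hence $[\fl,\fl]\subset\fh$.

\smallskip
\emph{Step 4: $\dim\fh\geq\delta(\bfL)$.}
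Let $a:\bfL\to\bfG_a^e=\C^e$ be the projection onto the additive factor of
$\bfL/[\bfL,\bfL]$, and let $a_*:\fl\to\C^e$ be its differential. The function
$a\circ f$ vanishes at $x_0$ and has derivative $a_*\theta$, so it takes values in the
linear subspace $a_*\fh$. A linear subspace of $\C^e$ is an algebraic subgroup, so
minimality gives $a_*\fh=\C^e$. The kernel of $a_*|_\fh$ contains $[\fl,\fl]$ by
Step 3. Therefore, by \eqref{delta},
\[\dim\fh\geq\dim[\fl,\fl]+e=\delta(\bfL).\]
Together with \eqref{upper}, this proves the proposition.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $X$ be the set of smooth points of $U^\Zar$ lying over $Z^\sm$. It is dense and
open in $U^\Zar$, and it dominates $Z^\sm$. Shrink $U$ to a ball around one of its
smooth points $x_0$, lying in $X$ and in the image of a single local section
$\sigma$ of $\Sigma\to S^\an$. This changes neither $\dim U$ nor $U^\Zar$. For $x\in X$
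near $x_0$, put
\[f(x):=x\circ\sigma(\pi(x))^{-1}\in\GL(V_0).\]
Then $f=1$ on $U$, and $f$ continues along every path in $X^\an$ because $\sigma$ does.
In a Zariski local algebraic frame of $V_\cO$, the point $x$ is given by an
invertible matrix $Y$ of regular functions, and every branch of $\sigma$ satisfies
$d\sigma=\sigma A$, where $A$ is the algebraic connection matrix. Hence
\[df\cdot f^{-1}=(dY-Y\,\pi^*A)\,Y^{-1}\]
is single-valued and algebraic, and Proposition \ref{key} applies.

Continuation along a loop in $X^\an$ based at $x_0$ replaces $\sigma$ by
$\gamma\sigma$, where $\gamma$ is the monodromy matrix of the projected loop. It
therefore replaces $f(x_0)=1$ by $\gamma^{-1}$, so $\gamma\in\bfL$. By Lemma \ref{index}
these $\gamma$ form a subgroup of finite index in the monodromy group of $Z^\sm$. Thus
$\bfG_Z\subset\bfL$, and Proposition \ref{key} and Lemma \ref{monotone} give
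\[\dim U^\Zar-\dim U\geq\delta(\bfL)\geq\delta(\bfG_Z).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z=\pi(U)^\Zar$. By Theorems \ref{radical} and \ref{flat},
\[\dim\bfG_Z=\delta(\bfG_Z)\leq\dim U^\Zar-\dim U\leq\codim_WU<\dim\bfG.\]
Now apply Lemma \ref{dictionary}.
\end{proof}

\begin{remark}
The variety $\Omega$ played no role, so $W$ may be any subvariety of $\bI$. Also, only
the restrictions of $\cV$ to $Z^\sm$ and $S^\sm$ were used. The proof therefore applies
to a singular base as well, with monodromy computed on smooth loci.
\end{remark}

The following variant of the example in \cite[\S3.1]{BT} shows that the correction
for characters in Theorem \ref{flat} cannot be reduced in general.

\begin{eg}
Let $S=\bfG_m^2$, with coordinates $z,w$ and basepoint $(1,1)$. Take $\alpha$
irrational and $1,\lambda_1,\dots,\lambda_r$ linearly independent over $\Q$, and put
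\[\xi=\begin{pmatrix}0&1\\0&0\end{pmatrix}\oplus\diag(\lambda_1,\dots,\lambda_r),
\qquad\sigma=\exp\bigl((\log w-\alpha\log z)\,\xi\bigr).\]
This is the period matrix of the connection $A=(dw/w-\alpha\,dz/z)\,\xi$, and
$\bfG=\bfG_a\times\bfG_m^r$. Along the Zariski dense curve $(z,w)=(e^t,e^{\alpha t})$ we
have $\sigma=1$. For small $t$ this curve therefore lifts to a disk $U\subset\Sigma$ with
$U^\Zar=S\times\{1\}$, and $\dim U^\Zar-\dim U=1=\delta(\bfG)$.
\end{eg}

\section{Application to the geometric period conjecture}\label{secapp}

We finish with the deduction made in \cite[\S4.8]{BT}. Let $T\to S$ be a dominant
morphism of smooth irreducible varieties, and let $\tau:B\to T^\an$ be a holomorphic
section with Zariski dense image, defined over a ball $B\subset S^\an$. Pullback by
$\tau$ embeds $K=\C(T)$ in the field of meromorphic functions on $B$, as an extension
of $k=\C(S)$.

\begin{cor}
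Let $\cV$ be an admissible graded-polarizable variation of integral mixed Hodge
structures on $T$, with algebraic monodromy group $\bfG_T$. Let $(\sigma_{ij})$ be a
branch along $\tau(B)$ of its period matrix in a rational frame. Then
\[\trdeg_kK(\sigma_{ij}\circ\tau)\geq\dim\bfG_T.\]
\end{cor}
\begin{proof}
The manifold $U=\sigma(\tau(B))$ has dimension $\dim S$, and its projection is Zariski
dense in $T$. The function field of $U^\Zar$ is $K(\sigma_{ij}\circ\tau)$, so the left
side equals $\dim U^\Zar-\dim U$. Apply Theorems \ref{flat} and \ref{radical}.
\end{proof}

When $\cV$ comes from a Nori motive, the right side is the dimension of the relative
motivic Galois group, by the theorem of Ayoub and Nori discussed in
\cite[\S4.5]{BT}. With that identification, which we do not reprove, the corollary is
the geometric Andr\'e--Grothendieck period conjecture \cite[Theorem 1.1]{BT}.

\end{document}
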